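\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\qc}{\operatorname{qc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}

\begin{document}

\begin{center}
{\Large\bf A short proof of the classification of nullity classes}\\[2mm]
(Claude. Autonomous unpublished manuscript)
\end{center}
\vskip5mm
\begin{center}{\bf Abstract}\end{center}
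Stanley classified the nullity classes of bounded complexes with finitely
generated homology over a commutative Noetherian ring. We deduce his theorem,
for every such ring, from one short exact sequence and one Noetherian induction.
The sequence is constructed by linear algebra over a field of fractions.

\medskip\noindent
AMS classification (2020): 13D09, 18G80.
\vskip1cm

\section{Introduction}

Let $R$ be a commutative Noetherian ring, and let $D_{\qc}(R)\subset D(R)$
consist of the complexes whose total homology is finitely generated. A nullity
class in $D_{\qc}(R)$ is the intersection of $D_{\qc}(R)$ with a subcategory of
$D(R)$ that is closed under suspension, extensions and coproducts. The aisle of
any $t$-structure on $D_{\qc}(R)$ is an example. Stanley \cite{St} attached to
a nullity class $\cA$ the function
$$
\phi(\cA)(n)=\bigcup_{M\in\cA}\Supp H_n(M),\qquad n\in\mathbb Z,
$$
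and proved the following unstable counterpart of the theorem of Hopkins and
Neeman \cite{Ho,Ne}. It is Theorem \ref{class} below.

\begin{thmA}[Stanley]
The map $\phi$ is an isomorphism from the partially ordered set of nullity
classes in $D_{\qc}(R)$ to that of increasing sequences
$\cdots\subset f(n)\subset f(n+1)\subset\cdots$ of specialization closed
subsets of $\Spec R$.
\end{thmA}

The difficulty lies in one assertion, in which $s$ denotes suspension:
\begin{equation}\tag{$*$}
M\in\cA \ \text{ and }\ p\in\Supp H_n(M)\quad\Longrightarrow\quad s^nR/p\in\cA.
\end{equation}
As $\cA$ need not be closed under desuspension, $R/p$ has to be produced in
exactly the right degree.

Stanley \cite[Section 6]{St} first produces a high suspension of $R/p$, by
induction on dimension. He then lowers the degree one step at a time with the
help of Koszul complexes. Finally he removes the assumption of finite dimension
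by showing that the transfinitely constructed nullification functors commute
with localization. Kiessling \cite[Corollary 7.4]{Ki} gave a second proof,
through cellular classes. He treats modules before complexes, and he too
begins by building a high suspension. Alonso Tarr\'{\i}o, Jerem\'{\i}as
L\'opez and Saor\'{\i}n \cite[Section 3]{AJSa} gave a third as part of their
classification of the compactly generated $t$-structures on $D(R)$. They use
the existence of the $t$-structure generated by a set of objects \cite{AJSo},
and study its right orthogonal by localization and local cohomology. Their
results have been extended to arbitrary commutative rings \cite{Hr}, where
Kiessling's theorem is an input, and to schemes \cite{HLLP}. Another recent
approach to compactly generated $t$-structures, through semi-Bousfield classes,
is in \cite{HHL}.

The proof given here reaches the right degree at once. Take a counterexample to
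$(*)$ with $p$ maximal and $n$ minimal, and put $A=R/p$ and
$X=M\otimes^{\mathbf L}_RA$. Over the field of fractions of $A$, the complex $X$
has a cycle and a cocycle of degree $n$ which pair nontrivially. After clearing
denominators their pairing is a nonzero element $x\in A$, and they give an
exact sequence of complexes
$$
0\to X\to s^nA\oplus C\to s^n(A/xA)\to 0 .
$$
The left term is built from $M$. So is the right term, because $p$ is maximal.
Hence so are the middle term and its summand $s^nA$. Nothing needs to be known
about $C$, and this is what makes the proof short. There is no descent on the
degree, no reduction to modules or to rings of finite dimension, and no use of
nullification functors, orthogonal classes or local cohomology.

The closest earlier argument is \cite[Lemma 4.4]{Ki}: if a map $M\to s^nR/I$ is
onto in homology, then $s^nR/I$ is a retract of $M\otimes^{\mathbf L}_RR/I$.
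This corresponds to the case where $x$ is a unit. Recovering an object as a
summand from a factorization of multiplication by $x$ is also a familiar device
in the study of syzygies; see \cite[Lemma 2.1]{Ta}. The closure properties and
the d\'evissage that we use are standard and occur in the earlier proofs. Our
contribution is the observation that the displayed sequence settles $(*)$.

Theorem A implies that $\phi$ distinguishes $t$-structures (Corollary
\ref{complete}). For completeness we also prove Stanley's restriction on the
functions that come from $t$-structures (Theorem \ref{comono}; see also
\cite[Section 4]{AJSa}).

\begin{thmB}[Stanley]
Let $\cA$ be an aisle in $D_{\qc}(R)$, and let $p\subsetneq q$ be primes with no
prime strictly between them. If $q\in\phi(\cA)(n)$, then $p\in\phi(\cA)(n+1)$.
\end{thmB}

Section \ref{back} fixes notation and lists the textbook facts we need. Section
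\ref{props} proves the closure properties, and Section \ref{inv} defines $\phi$
and its inverse. Theorem A is proved in Section \ref{null} and Theorem B in
Section \ref{image}. The proof of Theorem A uses no result from the papers
discussed above.

\section{Background and notation}\label{back}

The ring $R$ is commutative and Noetherian, of arbitrary Krull dimension.
Unadorned tensor products are over $R$ and are not derived. Subcategories are
full, contain $0$ and are closed under isomorphism.

\subsection{Ring theory and supports}

We write $k(p)$ for the field of fractions of $R/p$. The support of a module
$B$ is $\Supp B=\{p\in\Spec R\mid B_p\neq0\}$. It is specialization closed,
which means that with $p$ it contains every prime $q\supset p$. It equals the
specialization closure $\overline{\Ass B}$ of the set of associated primes,
which is the notation of \cite{St}.

A finitely generated module $B$ has a {\em prime filtration}, that is, a finite
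filtration with quotients of the form $R/q$ with $q$ prime
\cite[Proposition 3.7]{Ei}. These primes lie in $\Supp B$, since localization
is exact.

\subsection{Derived categories}

Differentials lower degree, so $H_i(sM)=H_{i-1}(M)$. Modules are regarded as
complexes in degree $0$. A short exact sequence of complexes gives a
distinguished triangle in $D(R)$.

As in \cite{St}, $D_{\qc}(R)$ consists of the complexes whose homology modules
are finitely generated and almost all zero. By truncation, each
$M\in D_{\qc}(R)$ is a finite iterated extension of the objects $s^nH_n(M)$. It
is also isomorphic to a complex $F$ of finitely generated free modules that is
bounded below, meaning $F_i=0$ for $i\ll0$.

\begin{lemma}\label{nak}
Let $F$ be a bounded below complex of finitely generated free modules, and let
$p$ be a prime. If $n$ is the least integer with $H_n(F)_p\neq0$, then
$H_n(F\otimes k(p))\neq0$.
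\end{lemma}

\begin{proof}
The complex $F_p$ of free $R_p$-modules is bounded below and exact in degrees
less than $n$. It is therefore the direct sum of a contractible complex and a
complex concentrated in degrees $\geq n$. Right exactness of the tensor product
gives $H_n(F\otimes k(p))\cong H_n(F)_p\otimes_{R_p}k(p)$, and this is nonzero
by Nakayama's lemma.
\end{proof}

\subsection{Pre-aisles and nullity classes}

\begin{defin}
A subcategory $\cU$ of a triangulated category is a {\em pre-aisle} if
$s\cU\subset\cU$ and $\cU$ is closed under extensions: in a distinguished
triangle $X\to Y\to Z\to sX$ with $X,Z\in\cU$, also $Y\in\cU$. A pre-aisle in
$D(R)$ is {\em cocomplete} if it is closed under all coproducts.

A {\em nullity class} in a triangulated subcategory $\cD\subset D(R)$ is a
subcategory $\cU\cap\cD$, where $\cU$ is a cocomplete pre-aisle in $D(R)$. We
write $NC$ for the nullity classes in $D_{\qc}(R)$, ordered by inclusion.
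\end{defin}

\section{Properties of cocomplete pre-aisles}\label{props}

In this section $\cU$ is a cocomplete pre-aisle in $D(R)$. Both lemmas are well
known. The first is the Eilenberg swindle, and the second is the telescope
argument of \cite{BN}.

\begin{lemma}\label{retract}
$\cU$ is closed under cones and direct summands.
\end{lemma}

\begin{proof}
The cone of a map $X\to Y$ is an extension of $sX$ by $Y$, which proves the
first claim. If $B\oplus C\in\cU$, let $W\in\cU$ be the coproduct of countably
many copies of $B\oplus C$. Then $W\oplus B\cong W$, so $B$ is the cone of a
map $W\to W$.
\end{proof}

\begin{lemma}\label{tensor}
If $F\in\cU$ is a bounded below complex of free modules, then
$F\otimes B\in\cU$ for every module $B$.
\end{lemma}

\begin{proof}
Let $P\to B$ be a free resolution. By the hypothesis on $F$, the map
$F\otimes P\to F\otimes B$ is a quasi-isomorphism. The complex $F\otimes P$ is
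the union of the subcomplexes $G_j=F\otimes P_{\leq j}$, where $G_{-1}=0$. For
$j\geq0$ the quotient $G_j/G_{j-1}$ is a coproduct of copies of $s^jF$, so
every $G_j$ lies in $\cU$. The exact sequence
$$
0\to\bigoplus_jG_j\xrightarrow{\,1-\mathrm{shift}\,}\bigoplus_jG_j
\to F\otimes P\to0
$$
and closure under cones give $F\otimes P\in\cU$.
\end{proof}

\section{The invariant}\label{inv}

Let $\cS$ be the set of functions $f$ from $\mathbb Z$ to the specialization
closed subsets of $\Spec R$ such that $f(n)\subset f(n+1)$ for all $n$. We order
$\cS$ by pointwise inclusion. The following two maps are those of \cite{St}.

\subsection{Definition of $N$}

For $f\in\cS$, take the smallest cocomplete pre-aisle in $D(R)$ that contains
$s^nR/p$ for all $n$ and all $p\in f(n)$. By Lemma \ref{retract} it is also the
smallest one containing the coproduct of these objects. Its intersection with
$D_{\qc}(R)$ is denoted $N(f)\in NC$.

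\subsection{Definition of $\phi$}

For a nullity class $\cA$ in a triangulated subcategory
$\cD\subset D_{\qc}(R)$, put
$$
\phi(\cA)(n)=\bigcup_{M\in\cA}\Supp H_n(M).
$$
Since $s\cA\subset\cA$, we have $\phi(\cA)\in\cS$. Clearly $\phi$ preserves
order.

\begin{lemma}\label{section}
$\phi(N(f))=f$ for every $f\in\cS$.
\end{lemma}

\begin{proof}
If $p\in f(n)$, then $s^nR/p\in N(f)$, so $f\leq\phi(N(f))$. For the other
inequality consider
$$
\cU_f=\{X\in D(R)\mid \Supp H_n(X)\subset f(n)\text{ for all }n\}.
$$
This subcategory is closed under coproducts. It is closed under extensions by
the long exact homology sequence, and under suspension because $f$ is
increasing. It contains $s^nR/p$ for $p\in f(n)$, because $f(n)$ is
specialization closed. Hence $N(f)\subset\cU_f$, that is, $\phi(N(f))\leq f$.
\end{proof}

\section{Nullity classes in $D_{\qc}(R)$}\label{null}

We begin with the exact sequence announced in the introduction.

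\begin{lemma}\label{key}
Let $A$ be a domain with field of fractions $K$, and let $X$ be a complex of
finitely generated free $A$-modules with $H_n(X\otimes_AK)\neq0$. Then there are
a nonzero $x\in A$, a complex $C$ and an exact sequence of complexes
$$
0\to X\to s^nA\oplus C\to s^n(A/xA)\to0 .
$$
\end{lemma}

\begin{proof}
After shifting, we may assume $n=0$. Choose a cycle $z\in X_0\otimes_AK$ that is
not a boundary, and a $K$-linear form $\lambda$ on $X_0\otimes_AK$ that vanishes
on the boundaries but not on $z$. As $X_0$ is finitely generated and free, we
can multiply $z$ and $\lambda$ by nonzero elements of $A$ so that $z\in X_0$ and
$\lambda(X_0)\subset A$. Put $x=\lambda(z)\neq0$.

Now $Az$ is a subcomplex of $X$, and $\lambda$, extended by zero in the other
degrees, is a chain map $X\to A$ that takes $Az$ isomorphically onto $xA$. Let
$C=X/Az$ and consider the chain maps
$$
X\xrightarrow{\ u\,\mapsto\,(\lambda(u),\,\bar u)\ }A\oplus C
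\xrightarrow{\ (a,\,\bar u)\,\mapsto\,a-\lambda(u)+xA\ }A/xA .
$$
The first is injective because $\lambda$ is injective on $Az$. The second is
surjective, and the composite is zero. If $a-\lambda(u)=bx$ with $b\in A$, then
$(a,\bar u)$ is the image of $u+bz$. So the sequence is exact.
\end{proof}

\begin{prop}\label{primes}
Let $\cU$ be a cocomplete pre-aisle in $D(R)$ and let
$M\in\cU\cap D_{\qc}(R)$. If $p\in\Supp H_n(M)$, then $s^nR/p\in\cU$.
\end{prop}

\begin{proof}
Fix $\cU$ and $M$, and suppose that the assertion fails for some pair $(p,n)$.
Choose $p$ maximal among the primes that occur in such a pair. Since
$s\cU\subset\cU$, we may then take $n$ to be the least integer with
$p\in\Supp H_n(M)$.

Represent $M$ by a bounded below complex $F$ of finitely generated free
modules, and put $A=R/p$ and $X=F\otimes A$. By Lemma \ref{nak} we can apply
Lemma \ref{key} to $X$. We get a nonzero $x\in A$ and an exact sequence
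$$
0\to X\to s^nA\oplus C\to s^n(A/xA)\to0 ,
$$
which we regard as a sequence of complexes of $R$-modules.

By Lemma \ref{tensor}, $X\in\cU$. Each prime $q\in\Supp(A/xA)$ strictly contains
$p$. Thus $q\in\Supp H_n(M)$, and $s^nR/q\in\cU$ by the maximality of $p$. A
prime filtration of $A/xA$, which is empty if $x$ is a unit, now shows that
$s^n(A/xA)\in\cU$. Hence $s^nA\oplus C\in\cU$, and $s^nA\in\cU$ by Lemma
\ref{retract}. This contradicts the choice of $(p,n)$.
\end{proof}

\begin{example}
Let $R=k[u,v]$ for a field $k$, let $M$ be the ideal $(u,v)$, and let $p=0$.
Every map $M\to R$ has image in $M$, so $R$ is not a retract of a sum of copies
of $M$ (compare \cite[Example 4.5]{Ki}). Let $z$ represent $u\in M$, and let
$\lambda$ be induced by the inclusion $M\subset R$. Up to quasi-isomorphism the
sequence of Lemma \ref{key} is then
$$
0\to M\to R\oplus M/uR\to R/uR\to0 .
$$
So $R$ is obtained from $M$ and a module of smaller support by one extension
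and one retract.
\end{example}

\begin{prop}\label{member}
Let $\cA$ be a nullity class in a triangulated subcategory
$\cD\subset D_{\qc}(R)$. Then
$$
\cA=\{M\in\cD\mid\Supp H_n(M)\subset\phi(\cA)(n)\text{ for all }n\}.
$$
\end{prop}

\begin{proof}
The inclusion $\subset$ is the definition of $\phi$. For the converse write
$\cA=\cU\cap\cD$ with $\cU$ a cocomplete pre-aisle. By Proposition
\ref{primes}, $s^nR/p\in\cU$ whenever $p\in\phi(\cA)(n)$. If $M$ lies in the
right hand side, a prime filtration of $H_n(M)$ therefore gives
$s^nH_n(M)\in\cU$ for each $n$. As $M$ is a finite iterated extension of these
objects, $M\in\cU\cap\cD=\cA$.
\end{proof}

\begin{thm}\label{class}
The maps $\phi\colon NC\to\cS$ and $N\colon\cS\to NC$ are mutually inverse
isomorphisms of partially ordered sets.
\end{thm}

\begin{proof}
By Proposition \ref{member}, $\cA\subset\cA'$ if and only if
$\phi(\cA)\leq\phi(\cA')$. In particular $\phi$ is injective. By Lemma
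\ref{section} it is surjective, with inverse $N$.
\end{proof}

This completes the proof of Theorem A.

\section{The invariant of an aisle}\label{image}

An {\em aisle} in a triangulated subcategory $\cD\subset D(R)$ is a pre-aisle
$\cA$ whose inclusion into $\cD$ has a right adjoint. Write $\cA^\perp$ for the
objects $Y\in\cD$ with $\Hom(X,Y)=0$ for all $X\in\cA$. By \cite{KV}, the
assignment $\cA\mapsto(\cA,s\cA^\perp)$ identifies aisles with $t$-structures.
We use two basic properties of $t$-structures \cite[Section 1.3]{BBD}:
\begin{enumerate}
\item an object $X\in\cD$ lies in $\cA$ if and only if $\Hom(X,Y)=0$ for all
$Y\in\cA^\perp$;
\item every $M\in\cD$ fits in a distinguished triangle $X\to M\to Y\to sX$ with
$X\in\cA$ and $Y\in\cA^\perp$.
\end{enumerate}

\begin{cor}\label{complete}
Let $\cD$ be a triangulated subcategory of $D_{\qc}(R)$, for instance
$D_{\qc}(R)$ itself or the perfect complexes. Every aisle in $\cD$ is a nullity
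class, and two aisles satisfy $\cA\subset\cA'$ if and only if
$\phi(\cA)\leq\phi(\cA')$. In particular, a $t$-structure on $\cD$ is determined
by $\phi$.
\end{cor}

\begin{proof}
The objects $X\in D(R)$ with $\Hom(s^iX,Y)=0$ for all $i\geq0$ and all
$Y\in\cA^\perp$ form a cocomplete pre-aisle. By (1), its intersection with
$\cD$ is $\cA$. Now apply Proposition \ref{member}.
\end{proof}

The last proof starts from the same triangle as \cite[Section 7]{St}. It
concludes with the Nakayama argument of Bass's lemma on adjacent primes
\cite[Lemma 3.1]{Ba}.

\begin{thm}\label{comono}
Let $\cA$ be an aisle in $D_{\qc}(R)$, and let $p\subsetneq q$ be primes with no
prime strictly between them. If $q\in\phi(\cA)(n)$, then $p\in\phi(\cA)(n+1)$.
\end{thm}

\begin{proof}
Put $A=R/p$ and choose $x\in q\setminus p$. By (2) there is a triangle
$$
X\to s^{n+1}A\xrightarrow{\ \eta\ }Y\to sX
$$
with $X\in\cA$ and $Y\in\cA^\perp\subset D_{\qc}(R)$.

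Let $r\in\Supp(A/xA)$. Then $r\supsetneq p$, so either $r=q$ or
$r\not\subset q$. In both cases $\Hom(s^nR/r,Y)_q=0$. In the first case this is
because $s^nR/q\in\cA$, by Corollary \ref{complete} and Proposition
\ref{member}. In the second it is because $r$ annihilates $\Hom(s^nR/r,Y)$. A
prime filtration of $A/xA$ now gives $\Hom(s^n(A/xA),Y)_q=0$.

The module $L=\Hom(s^{n+1}A,Y)$ is finitely generated, since both arguments lie
in $D_{\qc}(R)$. The triangle
$$
s^n(A/xA)\to s^{n+1}A\xrightarrow{\ x\ }s^{n+1}A\to s^{n+1}(A/xA)
$$
gives an exact sequence $L\xrightarrow{x}L\to\Hom(s^n(A/xA),Y)$. Thus
$L_q=xL_q$, and $L_q=0$ by Nakayama's lemma. So $t\eta=0$ for some
$t\in R\setminus q$. By the long exact homology sequence, the image of
$H_{n+1}(X)\to A$ contains $tA$. Since $t\notin p$, it follows that
$p\in\Supp H_{n+1}(X)\subset\phi(\cA)(n+1)$.
\end{proof}

\end{document}
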